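\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\OO}{{\cal O}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\pf}{^{\mathrm{perf}}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{remark}{\noindent\refstepcounter{theorem}{\bf
Remark \thetheorem} }{}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Sparse defining polynomials for towers of wildly
ramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

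\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $K$ be a local field of characteristic $p$ and let
$L/K$ be a separable totally ramified extension of degree
$n$, with $v_p(n)=\nu$.  We prove that $L$ is generated by
an element whose minimum polynomial has at most $2\nu+2$
nonzero terms.  If $n=p^{\nu}$ then $\nu+2$ terms suffice,
although an Eisenstein polynomial for $L/K$ may need
$n/2p$ terms.  In this case we determine the least number
of terms exactly for every extension, we show that it is
subadditive in towers, and we bound it by one plus the
number of distinct indices of inseparability.  The
construction works over every large field of
characteristic $p$.  It follows that the general equation
of degree $n$ in characteristic $p$ can be reduced to
$O_p(\log^2n)$ terms after a base extension of degree
prime to $p$.  Over a fixed $p$-adic field, on the other
hand, almost all totally ramified extensions of degree
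$n=p^{\nu}$ need at least $n^{1/5-o(1)}$ terms.
\end{abstract}

\section{Introduction}

Let $K$ be a field which is complete for a discrete
valuation and has perfect residue field of characteristic
$p$.  A separable totally ramified extension $L/K$ of
degree $n$ is normally described by an Eisenstein
polynomial, and it is an old problem to make this
description as short as possible.  Krasner's reduced
polynomials, in the form given to them by Monge
\cite{monge}, minimize the number of $\pi_K$-adic digits
that have to be specified; they are the basis of the
current tables of $p$-adic fields \cite{fam,dist}.  Much
less is known about the number of terms.  Amano
\cite{amano} showed that an extension of degree $p$ is
defined by an Eisenstein polynomial with at most three
terms.  Fejzullahu and Keating \cite{FK} proved the same
for extensions of degree $p^{\nu}$ whose indices of
inseparability, in the sense of Fried \cite{fried} and
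Heiermann \cite{heier}, take only two values.  Both
results concern extensions with a single ramification
break.  In a tower of such extensions one has to
substitute one equation into another.  This produces many
terms, and it produces the cancellations which keep the
indices of a tower from being determined by those of its
steps (see \cite{towers}).

We show that in characteristic $p$ there is a complete
answer for wild extensions, provided that the generator is
not required to be a uniformizer.  For a finite separable
extension $L/K$ let $s(L/K)$ be the least number of
nonzero terms in the minimum polynomial of a nonzero
generator.  If $L/K$ is totally ramified of degree
$p^{\nu}$ then $L$ can be reached by successively solving
equations $P(Y)=\beta$ with $P$ additive.  Charge each such
step one less than the number of terms of $P$.  Our main
result (Theorem~\ref{main}) says that $s(L/K)-2$ is exactly
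the cost of the cheapest tower.  In particular
\[s(L/K)\le\nu+2,\qquad
s(M/K)-2\le(s(M/L)-2)+(s(L/K)-2)\]
for totally ramified extensions $M/L/K$ of $p$-power
degree.  For a Galois extension with algebraically closed
residue field, $s(L/K)-2$ is the length of the Frattini
series of the Galois group.  For a totally ramified
extension of arbitrary degree $n$ we get
$s(L/K)\le2v_p(n)+2$.  We do not determine the exact value
when $n$ is not a power of $p$.

In Section~\ref{add} we obtain the lower bound by reading
off a tower from any generator.  The Newton polygon used
there is the one studied for uniformizers by Greve and
Pauli \cite{GP}, and the principle that a sparse polynomial
has a shallow tree of roots goes back to Poonen
\cite{poonen}.  In Section~\ref{tow} we prove the upper
bound, which is the main point of the paper.  We pass from
one step of a tower to the next by finding rational points
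near infinity on a twisted curve.  Reichstein and Vistoli
\cite{RV} use twisted curves in a related way to compute
essential dimension at $p$.  Our argument applies to all
large fields, and so gives a characteristic $p$ counterpart
to the work of Brassil and Reichstein \cite{BR} on removing
terms from the general equation after a prime-to-$p$
extension.  In Section~\ref{limits} we show that bounds of
this size fail for Eisenstein polynomials and over any
fixed $p$-adic field. \medskip

\noindent{\bf Notation} \\[\medskipamount]
$K\alg$, $K\pf=$ algebraic closure and perfect closure of
$K$ \\
$G_K=\mathrm{Aut}(K\alg/K)$ \\
local field $=$ complete discretely valued field with
perfect residue field of characteristic $p$ \\
henselian field $=$ field which is henselian for a
nontrivial real valuation $v$ \\
$v=$ the unique extension of this valuation to $K\alg$,
with $v(K^{\times})=\Z$ if $K$ is local \\
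$a\sim b$ means $v(a/b-1)>0$ \\
$\Lambda_{\rho}=\{z\in K\alg:v(z)\ge\rho\}/
\{z\in K\alg:v(z)>\rho\}$ \\
support of a polynomial $=$ set of exponents of its nonzero
terms

\section{Additive towers} \label{add}

All fields in this section and the next have characteristic
$p$.  We first note that nothing is lost by passing to
perfect closures.

\begin{lemma} \label{perf}
Let $L/K$ be finite and separable.  The same supports occur
among the minimum polynomials of generators of $L/K$ and of
$L\pf/K\pf$.  In particular $s(L/K)=s(L\pf/K\pf)$.
\end{lemma}

\proof Since $L\pf=L\otimes_KK\pf$, a generator of $L/K$
generates $L\pf/K\pf$ and keeps its minimum polynomial.
Conversely, let $x$ generate $L\pf/K\pf$ and have minimum
polynomial $\sum a_mX^m$.  The Frobenius map is an
automorphism of $K\pf$, so $\sum a_m^{p^e}X^m$ is the
minimum polynomial of $x^{p^e}$.  For large $e$ it has
coefficients in $K$, and $x^{p^e}\in L$. \qed \medskip

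By an {\em additive polynomial} we will always mean one of
the form
\begin{equation} \label{P}
P(X)=X^q+\sum_{j\in J}\alpha_jX^{p^j},
\end{equation}
where $q=p^h>1$, $0\in J\subset\{0,1,\dots,h-1\}$, and
$\alpha_j\not=0$ for $j\in J$.  Its roots form a group
$\ker P$ of order $q$.  The {\em weight} of $P$ is
$\wt(P)=|J|$; thus $1\le\wt(P)\le h$.  If $P\in E[X]$ we say
that $L/E$ is a {\em $P$-extension} if $[L:E]=q$ and
$L=E(Y)$ for some $Y$ with $P(Y)\in E$.  An {\em additive
tower} for $L/K$ is a chain
\[K=E_0\subset E_1\subset\dots\subset E_r=L\]
together with additive polynomials $P_i\in K[X]$ such that
$E_i/E_{i-1}$ is a $P_i$-extension.  The weight of the tower
is $\sum_i\wt(P_i)$.

Over a henselian field we say that $P$ is {\em pure} of
slope $\rho$ if $v(\alpha_j)=(q-p^j)\rho$ for all $j\in J$.
Choose $\delta\in K\alg$ with $v(\delta)=\rho$.  Then
$\delta^{-q}P(\delta X)$ has integral coefficients and its
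reduction $\overline{P}$ is separable.  Hence $\ker P$ maps
isomorphically onto a subgroup $V(P)$ of $\Lambda_{\rho}$,
which is obtained by multiplying the roots of
$\overline{P}$ by $\delta$.  The isomorphism
$\ker P\ra V(P)$ is Galois equivariant.

\begin{lemma} \label{tors}
Let $E$ be a perfect field and let $P\in E[X]$ be as in
(\ref{P}).
\\[\smallskipamount]
(a) Every $\ker P$-torsor with a compatible continuous
action of $G_E$ is isomorphic to the set of roots of
$P(X)-\beta$ for some $\beta\in E$.
\\[\smallskipamount]
(b) Suppose that $E$ is henselian and $P$ is pure.  Let
$\tilde{P}=X^q+\sum_{j\in J}c_jX^{p^j}$ with $c_j\in E$ and
$c_j\sim\alpha_j$.  Then every $P$-extension of $E$ is a
$\tilde{P}$-extension.
\end{lemma}

\proof Let $\tau$ be a point of the torsor.  By the additive
form of Hilbert's Theorem~90 the cocycle
$\sigma\mapsto\sigma\tau-\tau\in\ker P$ equals
$\sigma\mapsto\sigma Y-Y$ for some $Y\in E\alg$.  Then
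$\beta=P(Y)$ lies in $E$, and this proves (a).  In (b) we
have $V(P)=V(\tilde{P})$, so $\ker P\cong\ker\tilde{P}$ as
$G_E$-modules.  The roots of $P(X)-\beta$ therefore form a
$\ker\tilde{P}$-torsor, and we may apply (a). \qed \medskip

Now let $K$ be a local field and let $L/K$ be separable and
totally ramified of degree $n=p^{\nu}$.  The fields $K\pf$
and $L\pf$ have the same residue field and the same value
group $\Z[1/p]$.  Therefore
\begin{equation} \label{imm}
\text{for each nonzero $b\in L\pf$ there is $a\in K\pf$
with $a\sim b$.}
\end{equation}
Let $x\not=0$ generate $L/K$, let $F$ be its minimum
polynomial, and write
\[F(x(1+Z))=\sum_{k=1}^nf_kZ^k.\]
Say that $k$ is {\em marked} if the point $(k,v(f_k))$ lies
on the Newton polygon of this polynomial, and let
$\lambda(x)$ be the number of marked $k$.

\begin{prop} \label{lower}
Every marked $k$ is a power of $p$, and $v(f_k)$ is a
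strictly decreasing function of marked $k$.  The extension
$L\pf/K\pf$ has an additive tower of weight $\lambda(x)-1$
whose polynomials are pure.  If $F$ has $s$ terms then
$\lambda(x)\le s-1$.
\end{prop}

\proof Let $\Omega$ be the set of conjugates of $x$ and let
$W\subset G_K$ be the wild inertia group.  We have
$\sigma z\sim z$ for $\sigma\in W$ and $z\not=0$, so $W$ acts
trivially on each $\Lambda_{\rho}$.  Since $L/K$ has no
nontrivial tame subextension, $W$ is transitive on
$\Omega$.  It follows that
\[d(x',x'')=v(x''/x'-1)=v(x''-x')-v(x)\]
is positive for $x',x''\in\Omega$.  Let
$0<\rho_1<\dots<\rho_r$ be the finite values of $d$.  Then
the slopes of the Newton polygon are the numbers $-\rho_i$,
so $v(f_k)$ is strictly decreasing on marked $k$.

Put $B_0=\Omega$ and $B_i=\{x'\in\Omega:d(x,x')>\rho_i\}$.
These sets are blocks for $G_K$, and $B_r=\{x\}$.  Let $H_i$
be the stabilizer of $B_i$ and let $E_i\subset K\alg$ be its
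fixed field.  Then $K\pf=E_0\subset\dots\subset E_r=L\pf$.

Fix $i\ge1$.  For $x',x''\in B_{i-1}$ let $\theta(x',x'')$
be the class of $x''/x'-1$ in $\Lambda_{\rho_i}$.  The map
$\theta$ is $H_{i-1}$-equivariant, and since $\rho_i>0$ we
have
\[\theta(x',x''')=\theta(x',x'')+\theta(x'',x''').\]
Hence
\begin{equation} \label{hom}
W\cap H_{i-1}\ra\Lambda_{\rho_i},\qquad
\sigma\mapsto\theta(x,\sigma x)
\end{equation}
is a homomorphism with kernel $W\cap H_i$.  As
$W\cap H_{i-1}$ is transitive on $B_{i-1}$, the image $V$ of
(\ref{hom}) is the set of all values of $\theta$.  Thus
$\theta$ makes the set of conjugates of $B_i$ inside
$B_{i-1}$ into a $V$-torsor, compatibly with the action of
$H_{i-1}$.

Write $|V|=q=p^h$ and $|B_i|=p^a$, and choose $\delta$ with
$v(\delta)=\rho_i$.  Let $\overline{P}$ be the monic
polynomial over the residue field of $K\alg$ whose roots are
the elements of the group $\delta^{-1}V$.  It is additive.
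After division by a coefficient of least valuation,
$F(x(1+\delta Z))$ reduces to a constant multiple of
$\overline{P}(Z)^{p^a}$.  So the marked $k$ on the segment
of slope $-\rho_i$ are the numbers $p^{a+j}$ such that
$Z^{p^j}$ occurs in $\overline{P}$.  For each such $j<h$ use
(\ref{imm}) to choose $\alpha_j\in K\pf$ with
\[\alpha_j\sim(f_{p^{a+j}}/f_{p^{a+h}})^{1/p^a}.\]
The resulting additive polynomial $P_i$ is pure of slope
$\rho_i$ and has reduction $\overline{P}$.  Therefore
$V(P_i)=V$, and by Lemma~\ref{tors}(a) the extension
$E_i/E_{i-1}$ is a $P_i$-extension.  The $i$th segment
carries $\wt(P_i)+1$ marked points, and adjacent segments
share one of them.  So the tower has weight $\lambda(x)-1$.

Finally, let $F=\sum_{l=1}^sa_lX^{m_l}$ and
$b_l=a_lx^{m_l}$.  Then $f_k=\sum_l\binom{m_l}{k}b_l$ lies in
the $\FF_p$-span of $b_1,\dots,b_s$.  This span has dimension
at most $s-1$ because $\sum_lb_l=0$.  The $f_k$ with $k$
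marked have distinct valuations, so they are linearly
independent over $\FF_p$.  Hence $\lambda(x)\le s-1$. \qed

\section{Sparse polynomials for towers} \label{tow}

We now show that every additive tower can be collapsed into
a single equation with no loss.  A field $K$ is {\em large}
if it is existentially closed in $K((z))$, that is, if every
system of polynomial equations and inequations over $K$
which is solvable in $K((z))$ is solvable in $K$.  Henselian
fields are large \cite{pop}, and so are fields whose
absolute Galois group is pro-$p$ \cite{CT,jarden}.

\begin{theorem} \label{large}
Let $K$ be a large field of characteristic $p$.  If $L/K$
has an additive tower of weight $w$ then $s(L/K)\le w+2$.
\end{theorem}

\begin{theorem} \label{main}
Let $K$ be a local field of characteristic $p$ and let $L/K$
be a separable totally ramified extension of degree $n$,
with $v_p(n)=\nu$.
\\[\smallskipamount]
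(a) If $n=p^{\nu}$ then $s(L/K)-2$ is equal to the least
weight of an additive tower for $L\pf/K\pf$.  In particular
$s(L/K)\le\nu+2$.
\\[\smallskipamount]
(b) In general, let $K_0/K$ be the maximal tame
subextension of $L/K$.  Then
$s(L/K)\le2s(L/K_0)-2\le2\nu+2$.
\end{theorem}

The proofs go up the tower one step at a time.  Suppose $F$
has degree $N$ and defines $E/K$, and let $L/E$ be a
$P$-extension with $P$ as in (\ref{P}).  We will define
$L/K$ by a small perturbation of $F^q$, namely
\begin{equation} \label{G}
G(X)=F(X)^q+\sum_{j\in J}a_jX^{m_j}.
\end{equation}
This has at most $\wt(P)$ more terms than $F$.  The
difficulty is that $L/E$ depends on an arbitrary element
$\beta$ of $E$, while the few new coefficients $a_j$ must
lie in $K$.  We overcome this by means of the independence
statement in Lemma~\ref{good}.

Fix a set $S$ with $\{0,N\}\subset S\subset\{0,1,\dots,N\}$
and integers $m_j$ ($j\in J$) such that
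\begin{equation} \label{mj}
0<m_j<Nq,\qquad m_j\equiv p^j\pmod{p^{j+1}}.
\end{equation}
We assume that at least one of the following holds:
\begin{equation} \label{ends}
N=1;\qquad 1\in S\text{ and }m_0>q;\qquad
N-1\in S\text{ and }m_0<(N-1)q.
\end{equation}
Let $U$ be the variety of pairs $(F,(a_j)_{j\in J})$ such
that $F$ is a separable polynomial of degree $N$ with
support in $S$, $F(0)\not=0$, and $a_0\not=0$.  It is an open
subset of an affine space.  Given a point of $U$, let
$y_1,\dots,y_N$ be the roots of $F$ and put
\[\gamma_i=y_iF'(y_i),\qquad
c_{ij}=a_jy_i^{m_j}/\gamma_i^q.\]
Let $\Xi_i$ be the group of solutions $\xi$ of
\begin{equation} \label{adj}
\xi+\sum_{j\in J}(c_{ij}\xi)^{q/p^j}=0.
\end{equation}
(This is the kernel of Ore's adjoint \cite{ore} of
$X^q+\sum_jc_{ij}X^{p^j}$.)  We call the point {\em good} if
the sum $\Xi_1+\dots+\Xi_N$ is direct.

\begin{lemma} \label{good}
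The good points form a nonempty Zariski open subset of $U$.
\end{lemma}

\proof If $N=1$ then every point is good, so assume $N\ge2$.
Since $c_{i0}\not=0$, equation (\ref{adj}) is separable of
degree $q$.  Hence the tuples
$(y_1,\dots,y_N,\xi_1,\dots,\xi_N)$ with $\xi_i\in\Xi_i$ form
a finite \'etale cover of $U$.  On this cover the locus
where some $\xi_i$ is nonzero is open and closed, and the
locus where $\sum\xi_i=0$ is closed.  The image of their
intersection is closed, and it is the set of points which
are not good.  It remains to find one good point over some
extension of the ground field.

Let $b$ be transcendental over the ground field.  Take
$a_0=1$ and $a_j=0$ for $j>0$.  Then the nonzero elements
of $\Xi_i$ satisfy
\begin{equation} \label{xi}
\xi^{q-1}=-(\gamma_i^q/y_i^{m_0})^q.
\end{equation}
In the second case of (\ref{ends}) take $F=X^N+X+b$, and in
the third case take the reciprocal polynomial
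$F=bX^N+X^{N-1}+1$.  Both are separable and irreducible.
Suppose that $\sum\xi_i=0$ with $\xi_i\in\Xi_i$ and, say,
$\xi_1\not=0$.  Extend the $b$-adic valuation to a valuation
$v_b$ of the algebraic closure.  Exactly one root of $F$ is
not a $v_b$-unit.  By irreducibility we may choose $v_b$ so
that this root is $y_1$.  For $i\ge2$ we then have
$v_b(\gamma_i)\ge0$, and so $v_b(\xi_i)\ge0$ by (\ref{xi}).

In the second case $v_b(y_1)>0$ and
$\gamma_1=y_1(Ny_1^{N-1}+1)$, so
\[v_b(\gamma_1^q/y_1^{m_0})=(q-m_0)v_b(y_1)<0.\]
In the third case $v_b(y_1)<0$ and $\gamma_1=-y_1^{N-1}-N$,
so
\[v_b(\gamma_1^q/y_1^{m_0})=((N-1)q-m_0)v_b(y_1)<0.\]
In both cases $v_b(\xi_1)<0$, which contradicts
$\sum\xi_i=0$. \qed

\begin{lemma} \label{line}
Let $K$ be a perfect henselian field and let $(F,(a_j))$ be
a good point of $U(K)$ with $F$ irreducible.  Let $y$ be a
root of $F$, and put $E=K(y)$, $\gamma=yF'(y)$,
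$c_j=a_jy^{m_j}/\gamma^q$, and
\[Q(X)=\sum_{j\in J}c_jX^{p^j},\qquad
\tilde{P}(X)=X^q+Q(X).\]
Then for every $\beta'\in E$ the equation
\begin{equation} \label{lin}
\tilde{P}(w)+Q(u)=\beta'
\end{equation}
has solutions $(u,w)\in K\times E$ with $v(u)$ arbitrarily
negative.
\end{lemma}

\proof The left side of (\ref{lin}) is
$\tilde{P}(w+u)-u^q$.  It defines a surjective homomorphism
of algebraic groups over $K$,
\[\Psi:\Ga\times\Res_{E/K}\Ga\ra\Res_{E/K}\Ga.\]
Let $C$ be the kernel of $\Psi$, and let $\tilde{P}_i$ be
the conjugate of $\tilde{P}$ which corresponds to $y_i$.
Over $K\alg$ the group $C$ is the curve
\[\tilde{P}_i(w_i+u)=u^q\qquad(1\le i\le N).\]
This is a finite \'etale cover of the $u$-line, and a torsor
under $\prod_i\ker\tilde{P}_i$.  We claim that it is
connected.

If not, there is a nonzero homomorphism
$(\chi_i):\prod_i\ker\tilde{P}_i\ra\FF_p$ which vanishes on
the monodromy group.  Each $\chi_i$ is the restriction of a
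polynomial $T_i=\sum_{j<h}t_{ij}X^{p^j}$.  The polynomial
$T_i^p-T_i$ has degree at most $q$ and vanishes on
$\ker\tilde{P}_i$.  Hence $T_i^p-T_i=\xi_i\tilde{P}_i$ for
some $\xi_i$, which is nonzero if $\chi_i$ is nonzero.  Put
$c_{ih}=1$, $c_{ij}=0$ for other $j\not\in J$, and
$t_{i,-1}=t_{ih}=0$.  Comparing coefficients gives
\[(c_{ij}\xi_i)^{q/p^j}=t_{i,j-1}^{q/p^{j-1}}-t_{ij}^{q/p^j}
\qquad(0\le j\le h).\]
By summing over $j$ we get $\xi_i\in\Xi_i$.  Since our point
is good, $\xi=\sum\xi_i$ is nonzero.  On a component of $C$
the function $T=\sum_iT_i(w_i+u)$ is invariant under
monodromy, so it is a polynomial in $u$.  It satisfies
$T^p-T=\xi u^q$.  This is impossible, because $\xi u^q$
differs from $\xi^{1/q}u$ by a polynomial of the form
$A^p-A$, and no polynomial of that form has degree 1.  The
claim follows.

Thus $C$ is a smooth connected unipotent group of dimension
1.  Since $K$ is perfect we have $C\cong\Ga$
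\cite[Cor.\,15.5]{borel}.  As $H^1(K,\Ga)=0$, the fiber
$\Psi^{-1}(\beta')$ is an affine line over $K$.  The
function $u$ is a nonconstant polynomial on this line, so
its values at $K$-points are unbounded. \qed

\begin{prop} \label{step}
Let $K$ be a perfect henselian field.  Let $F\in K[X]$ be
irreducible of degree $N$ with support in $S$, let
$y\not=0$ be a root of $F$, and put $E=K(y)$ and
$\gamma=yF'(y)$.  Let $P\in E[X]$ be a pure additive
polynomial as in (\ref{P}) and let $L/E$ be a $P$-extension.
Assume (\ref{mj}) and (\ref{ends}), and assume that there
are $a_j\in K$ with
\begin{equation} \label{match}
a_jy^{m_j}/\gamma^q\sim\alpha_j\qquad(j\in J).
\end{equation}
Then $L=K(x)$, where $x\sim y$ and $x$ is a root of a
polynomial
\[\tilde{F}(X)^q+\sum_{j\in J}\tilde{a}_jX^{m_j}\]
such that $\tilde{a}_j\in K^{\times}$ and $\tilde{F}\in K[X]$
has degree $N$ and support in $S$.
\end{prop}

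\proof If we change the coefficients of $F$ slightly then by
Hensel's lemma the new polynomial has a root in $E$ close to
$y$, and this root still generates $E$.  Condition
(\ref{match}) is also preserved by small changes in $F$ and
the $a_j$.  A neighborhood in the valuation topology is
Zariski dense, so by Lemma~\ref{good} we may assume that
$(F,(a_j))$ is good.  Define $c_j$, $Q$, and $\tilde{P}$ as in
Lemma~\ref{line}.  By Lemma~\ref{tors}(b) we have $L=E(Y)$
with $\tilde{P}(Y)=\beta\in E$.

For $u\in K^{\times}$ put
\[G_u(X)=F(X)^q+\sum_{j\in J}a_ju^{p^j-q}X^{m_j}.\]
Using (\ref{mj}) we can write
\begin{align*}
F(y(1+\epsilon))&=\gamma(\epsilon+\epsilon^2g(\epsilon)), &
(1+\epsilon)^{m_j}&=(1+\epsilon+\epsilon^2g_j(\epsilon))^{p^j}
\end{align*}
with $g,g_j\in E[\epsilon]$.  Define
\[R(\eta,\epsilon)=(\eta g(\epsilon))^q
+\sum_{j\in J}c_j(\eta g_j(\epsilon))^{p^j}
\in E[\eta,\epsilon].\]
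This polynomial does not depend on $u$.  For an
indeterminate $T$ we have the identity
\begin{equation} \label{ident}
(u/\gamma)^q\,G_u(y(1+T/u))
=\tilde{P}(T)+Q(u)+R(T^2/u,\,T/u).
\end{equation}

Let $l$ be the largest element of $J$; then $2p^l\le q$.
Put $\eta_0=c_l^{2/q}\in E$ if $2p^l=q$, and $\eta_0=0$
otherwise.  By Lemma~\ref{line} there is a sequence of pairs
$(u,w)\in K\times E$ such that $v(u)\ra-\infty$ and
\[\tilde{P}(w)+Q(u)=-\beta-R(\eta_0,0).\]
Along this sequence $v(w)\ra-\infty$, and by comparing the
dominant terms we get $w^q/u^{p^l}\ra-c_l$.  Hence $w/u\ra0$.
Since
\[(w^2/u)^q=(w^q/u^{p^l})^2\,u^{2p^l-q}\]
we also get $w^2/u\ra\eta_0$.  Now substitute $T=w+Z$ in
(\ref{ident}).  The right side becomes
\[\tilde{P}(Z)-\beta
+R\left(\frac{(w+Z)^2}{u},\frac{w+Z}{u}\right)-R(\eta_0,0).\]
This is a polynomial in $Z$ of bounded degree, and its
coefficients converge to those of $\tilde{P}(Z)-\beta$.  As
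$Y$ is a simple root of the limit, Hensel's lemma shows that
far enough along the sequence it has a root $Z_u\in L$, with
$Z_u\ra Y$.  Therefore
\[x=y\left(1+\frac{w+Z_u}{u}\right)\in L\]
is a root of $G_u$, and $x\ra y$.

Let $\sigma\not=\tau$ be $K$-embeddings of $L$ in $K\alg$.
If they differ on $E$ then $\sigma y\not=\tau y$, so
eventually $\sigma x\not=\tau x$.  If they agree on $E$ then
$\sigma Y\not=\tau Y$, so eventually
$\sigma Z_u\not=\tau Z_u$, and again $\sigma x\not=\tau x$.
Hence eventually $L=K(x)$ and $x\sim y$.  Note that $G_u$ has
degree $Nq=[L:K]$, so it is irreducible. \qed \medskip

\noindent{\em Proof of Theorem~\ref{large}: }
Let $L_0\subset\dots\subset L_r$ be the given tower and let
$P_1,\dots,P_r\in K[X]$ be its polynomials.  Give
$K_1=K((z))\pf$ the $z$-adic valuation.  The fields
$E_i=L_i\otimes_KK_1$ form an additive tower over $K_1$, and
each $P_i$ is pure of slope 0.  We prove by induction that
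$E_i=K_1(y)$, where $y\not=0$ is a root of an irreducible
polynomial $F$ of degree $N$ with these properties:
\begin{enumerate}
\item The support of $F$ lies in a set $S_i$ which contains
$N-1$ and has $2+\wt(P_1)+\dots+\wt(P_i)$ elements.
\item Both $y$ and $\gamma=yF'(y)$ are $\sim$ to elements of
$K_1$.
\end{enumerate}
For $i=0$ take $F=X-1$ and $S_0=\{0,1\}$.  To pass from $i$ to
$i+1$ we apply Proposition~\ref{step} with $P=P_{i+1}$,
$S=S_i$, and $m_j=p^j$.  Property~1 gives (\ref{ends}), since
$m_0=1$, and Property~2 gives (\ref{match}).  We obtain a
generator $x\sim y$ of $E_{i+1}$ which is a root of
\[G(X)=\tilde{F}(X)^q+\sum_{j\in J}\tilde{a}_jX^{p^j}.\]
We take $y^*=1/x$ as the new generator and
$F^*(X)=X^{Nq}G(1/X)$ as the new polynomial.  Its support
lies in
\begin{equation} \label{supp}
S_{i+1}=\{Nq-mq:m\in S_i\}\cup\{Nq-p^j:j\in J\},
\end{equation}
which contains $Nq-1$ and has $|S_i|+|J|$ elements.  Since
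$G'=\tilde{a}_0$ we have
$y^*(F^*)'(y^*)=-\tilde{a}_0(y^*)^{Nq-1}$.  So Property~2 also
holds, and the induction is complete.

Let $n=[L:K]$.  By Lemma~\ref{perf} there is a nonzero
$x\in L\otimes_KK((z))$ such that $1,x,\dots,x^{n-1}$ are
linearly independent and $x^n$ is a linear combination of
the $x^m$ with $m\in S_r$, $m<n$.  In terms of a basis for
$L/K$ this is a system of equations and inequations over
$K$.  Since $K$ is large, it has a solution with $x\in L$.
\qed \medskip

\noindent{\em Proof of Theorem~\ref{main}: }
(a) Proposition~\ref{lower} gives an additive tower for
$L\pf/K\pf$ of weight at most $s(L/K)-2$.  The field $K\pf$
is henselian, hence large.  So by Theorem~\ref{large} and
Lemma~\ref{perf} every additive tower for $L\pf/K\pf$ has
weight at least $s(L/K)-2$.  The weight is at most $\nu$,
because a step of degree $p^h$ has weight at most $h$.

(b) Let $n_0=[K_0:K]$; by (a) we may assume $n_0\ge2$.  We
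have $K_0=K(y_0)$, where $y_0^{n_0}$ is a uniformizer for
$K$.  By Proposition~\ref{lower} there is an additive tower
$K_0\pf=E_0\subset\dots\subset E_r=L\pf$ with pure
polynomials and weight $w\le s(L/K_0)-2$.  We construct
generators $y\sim y_0$ of $E_i/K\pf$ one after another,
beginning with $y_0$, whose minimum polynomial has two terms.

Suppose $y\sim y_0$ generates $E_i/K\pf$, and let
$N=[E_i:K\pf]\ge n_0$.  The residue fields of $E_i$ and
$K\pf$ agree, and the quotient of their value groups is
cyclic of order $n_0$, generated by $v(y)$.  Hence for
$P=P_{i+1}$ condition (\ref{match}) can be satisfied as soon
as each $m_j$ lies in a certain class modulo $n_0$.  By the
Chinese remainder theorem there is such an $m_j$ with
$m_j\equiv p^j\pmod{p^{j+1}}$ and $0<m_j<n_0p^{j+1}\le Nq$.
Since $p\nmid m_0$ we have either $m_0>q$ or
$m_0<q\le(N-1)q$.  So (\ref{ends}) holds if we form $S$ by
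adjoining $1$ or $N-1$ to the support of the minimum
polynomial of $y$.  Proposition~\ref{step} now gives a
generator $x\sim y_0$ of $E_{i+1}$, and the number of terms
grows by at most $\wt(P_{i+1})+1\le2\wt(P_{i+1})$.  Therefore
$s(L/K)\le2+2w\le2s(L/K_0)-2$.  By (a) this is at most
$2\nu+2$. \qed \medskip

\begin{remark}
The supports in (\ref{supp}) depend only on the degrees and
supports of the $P_i$.  For instance, suppose that $L/K$ is
a tower of $\nu$ separable totally ramified extensions of
degree $p$.  After a final inversion we find that $L/K$ is
defined by a polynomial of the following shape:
\begin{align*}
\nu=2:&\quad X^{p^2}+aX^{p^2-p}+bX+c, \\
\nu=3:&\quad X^{p^3}+aX^{p^3-p}+bX^{p^2}+cX+d, \\
\nu=4:&\quad X^{p^4}+aX^{p^4-p}+bX^{p^4-p^3}+cX^{p^2}+dX+e.
\end{align*}
\end{remark}

In the next three corollaries $K$ is a local field of
characteristic $p$, and all extensions are separable and
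totally ramified of $p$-power degree.

\begin{cor}
For a tower $M/L/K$ we have $s(M/K)\le s(M/L)+s(L/K)-2$.
\end{cor}

\proof Proposition~\ref{lower} gives additive towers for
$L\pf/K\pf$ and $M\pf/L\pf$ with pure polynomials and with
weights at most $s(L/K)-2$ and $s(M/L)-2$.  By (\ref{imm})
and Lemma~\ref{tors}(b) we may take the polynomials of the
second tower to have coefficients in $K\pf$.  Now join the
two towers and apply Theorem~\ref{main}(a). \qed

\begin{cor}
If the indices of inseparability of $L/K$ take $r$ distinct
values then $s(L/K)\le r+1$.
\end{cor}

\proof Let $\pi_L$ be a uniformizer for $L$, with minimum
polynomial $\sum a_mX^m$ of degree $n$, and let $v_L=nv$.
The indices are given by
\begin{equation} \label{ij}
n+i_j=\min\{v_L(a_m\pi_L^m):1\le m\le n,\;v_p(m)\le j\}
\end{equation}
(see \cite[\S3]{pert}).  The nonzero terms $a_m\pi_L^m$ with
$1\le m\le n$ have distinct valuations.  Also,
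$\binom{m}{p^j}$ is divisible by $p$ if $v_p(m)>j$, and is
prime to $p$ if $v_p(m)=j$.  Hence for $x=\pi_L$ we have
$n+i_j=\min\{v_L(f_{p^l}):0\le l\le j\}$.  If $p^j$ is marked
then this minimum is attained at $l=j$.  Since the marked
coefficients have distinct valuations we get
$\lambda(\pi_L)\le r$.  The corollary now follows from
Proposition~\ref{lower} and Theorem~\ref{main}(a). \qed
\medskip

For $r=2$ this is the number of terms found in \cite{FK},
where the generator is moreover a uniformizer.  We next
consider Galois extensions.  For a finite $p$-group $G$ let
$\Phi(G)=G^p[G,G]$, and let $\ell(G)$ be the least $\ell$
with $\Phi^{\ell}(G)=1$.

\begin{cor}
Let $L/K$ be Galois with group $G$.  Then
$s(L/K)\ge\ell(G)+2$.  Equality holds if $K$ contains a field
of order $|\Phi^i(G)/\Phi^{i+1}(G)|$ for each $i<\ell(G)$.
In particular, equality holds if the residue field is
algebraically closed, and $s(L/K)=\nu+2$ whenever $G$ is
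cyclic of order $p^{\nu}$.
\end{cor}

\proof Apply the proof of Proposition~\ref{lower} to a
generator with $s(L/K)$ terms.  Since $W$ maps onto $G$, the
homomorphisms (\ref{hom}) give a subnormal series for $G$
with elementary abelian factors and length $r\le s(L/K)-2$.
The $i$th term of this series contains $\Phi^i(G)$, so
$\ell(G)\le r$.  Conversely, if $\FF_q\subset K$ then by
Lemma~\ref{tors}(a) an elementary abelian extension of degree
$q$ between perfect fields containing $K$ is an
$(X^q-X)$-extension.  So under the stated hypothesis the
Frattini series gives an additive tower of weight $\ell(G)$.
\qed \medskip

Theorem~\ref{large} also has consequences for arbitrary
ground fields.

\begin{cor} \label{general}
Let $K$ be any field of characteristic $p$ and let $L/K$ be a
separable extension of degree $n=\sum d_ip^i$, where
$0\le d_i<p$.  Assume that $n$ is a power of $p$ or that the
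Galois closure of $L/K$ has group $S_n$.  Then there is a
finite extension $K'/K$ of degree prime to $p$ such that
$L\otimes_KK'\cong K'[X]/(G)$, where $G$ has at most
$1+\sum d_i(i+1)$ terms.
\end{cor}

\proof Let $K_1$ be the subfield of the separable closure
fixed by a Sylow pro-$p$ subgroup of $G_K$.  It suffices to
find $G$ over $K_1$, which is a large field.  By our
assumptions $L\otimes_KK_1$ is a product of fields, $d_i$ of
which have degree $p^i$.  A factor of degree $p^i$ is a tower
of $i$ Artin-Schreier extensions.  By Theorem~\ref{large} it
is defined by a monic polynomial with nonzero constant term
and at most $i+2$ terms.

It remains to combine the factors.  Let $F_1,F_2\in K_1[X]$
be monic and separable, with nonzero constant terms and with
$s_1,s_2$ terms.  Let $m=\deg F_2$ and put
\[G(X)=X^mF_1(X)+F_1(0)\,(z^mF_2(X/z)-X^m)\in K_1[[z]][X].\]
This has $s_1+s_2-1$ terms and nonzero constant term.  Modulo
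$z$ we have $G(X)\equiv X^mF_1(X)$ and
$z^{-m}G(zX)\equiv F_1(0)F_2(X)$.  By Hensel's lemma $G$
defines over $K_1((z))$ the product of the algebras defined
by $F_1$ and $F_2$.  Since $K_1$ is large, a polynomial with
the same support defines this product over $K_1$.  The
corollary follows by induction on the number of factors.
\qed \medskip

In characteristic 0 the general equation of degree $n$ needs
more than $\lfloor n/p\rfloor$ terms after any base extension
of degree prime to $p$, because $S_n$ has essential dimension
$\lfloor n/p\rfloor$ at $p$ \cite{MR}.

\section{Eisenstein polynomials and $p$-adic fields}
\label{limits}

In this section the residue field of $K$ is finite of order
$q$.  We first show that the generator in
Theorem~\ref{main} cannot in general be a uniformizer.

\begin{prop}
Let $K=\FF_q((t))$ and $n=p^{\nu}>1$.  There is a separable
totally ramified extension of $K$ of degree $n$ for which
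every Eisenstein polynomial has at least $n/2p$ terms.
\end{prop}

\proof Let $i$ be a positive integer prime to $p$ and put
$d=n-1+i$.  By (\ref{ij}) the proportion of Eisenstein
polynomials with $i_0=i$, that is, with different exponent
$d$, is $(q-1)q^{\lfloor i/p\rfloor-i}$.  By Serre's formula
\cite{mass} the number of subextensions of $K\alg/K$ defined
by these polynomials is $nq^i$ times this proportion, namely
$n(q-1)q^{\lfloor i/p\rfloor}$.  Hensel's lemma shows that two
such polynomials define isomorphic extensions if they are
congruent modulo $t^r$ with $r>2d/n$.  So those with at most
$s$ terms account for at most $n(n+1)^sq^{s(2d/n+1)}$
subextensions.  If $s<n/2p$ this is less than the total for
large $i$. \qed \medskip

Now let $K$ be a finite extension of $\Q_p$, with absolute
ramification index $e$.  The bounds of Theorem~\ref{main}
persist when $e$ is large compared to the discriminant.

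\begin{prop}
Given $q$, $n$, and $d$ there is $e_0$ with the following
property.  If $e\ge e_0$ and $L/K$ is totally ramified of
degree $n$ with discriminant exponent at most $d$, then
$s(L/K)\le2v_p(n)+2$.  If moreover $n$ is a power of $p$ then
$s(L/K)\le v_p(n)+2$.
\end{prop}

\proof The field $\FF_q((t))$ has finitely many totally
ramified extensions $L_1$ of degree $n$ with discriminant
exponent at most $d$.  For each of them choose a generator as
in Theorem~\ref{main}, and scale it to be integral.  Let $D$
bound the valuations of the discriminants of these
generators, and let $e_0=d+2D+2$.

If $e\ge e_0$ then
$\OO_K/\pi_K^{e_0}\cong\FF_q[t]/t^{e_0}$.  By transporting an
Eisenstein polynomial for $L$ we get a compatible isomorphism
$\OO_L/\pi_K^{e_0}\cong\OO_{L_1}/t^{e_0}$ for one of the
fields $L_1$.  Let $x\in\OO_L$ correspond to the chosen
generator of $L_1$.  The characteristic polynomial of $x$ has
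discriminant of valuation at most $D$, and is congruent modulo
$\pi_K^{e_0}$ to a polynomial $G$ with the required number of
terms.  By Hensel's lemma $G$ has a root $x'\in L$ with
$v(x'-x)>D$.  The $n$ conjugates of $x'$ are then distinct, so
$L=K(x')$. \qed \medskip

For a fixed $p$-adic field the behavior is very different.

\begin{theorem} \label{padic}
Let $K$ be a finite extension of $\Q_p$.  There is $c>0$ such
that, among the totally ramified subextensions $L/K$ of
$K\alg/K$ of degree $n=p^{\nu}$, the proportion with
$s(L/K)\le c\,(n/\log n)^{1/5}$ tends to 0 as
$\nu\ra\infty$.
\end{theorem}

The proof rests on the fact that in characteristic 0 a sparse
polynomial has few roots in any small disc.  This idea is due
to Lenstra \cite{lenstra}.

\begin{lemma} \label{few}
There is a constant $C$ depending only on $K$ with the
following property.  For $n=p^{\nu}$ and $2\le s\le n$ there is
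a set of at most $\exp(Cs^4\log n)$ subextensions of $K\alg/K$
such that every $L$ with $[L:K]=n$ and $s(L/K)\le s$ contains a
member $L'$ of this set with $[L:L']<s$.
\end{lemma}

\proof Let $L=K(x)$, where $x$ is a root of the irreducible
polynomial $F=\sum_{l=1}^sa_lX^{m_l}$.  Here the $m_l$ are
distinct elements of $\{0,\dots,n\}$ and some $a_l$ may vanish.
By scaling $x$ and $F$ we may assume that $0\le v(x)<1$ and
$\min v(a_l)=0$.  Put $b_l=a_lx^{m_l}$ and $\mu=\min v(b_l)$;
then $0\le\mu<n$.  As before, write $F(x(1+Z))=\sum f_kZ^k$
with $f_k=\sum_l\binom{m_l}{k}b_l$.  The $s\times s$ integer
matrix $\left(\binom{m_l}{k}\right)$ with $0\le k<s$ has
determinant
\[\prod_{l<l'}(m_{l'}-m_l)\Big/\prod_{k<s}k!,\]
whose valuation is at most $B=e\nu\binom{s}{2}$.  Hence
$v(f_k)\le\mu+B$ for some $k<s$.  Put $\rho=B+1$.  Since
$v(f_k)\ge\mu$ for all $k$ we get
\begin{equation} \label{gap}
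\min_{k<s}\,(v(f_k)+k\rho)<\mu+s\rho
\le\min_{k\ge s}\,(v(f_k)+k\rho).
\end{equation}
So $F$ has fewer than $s$ roots in the disc
$\Delta=\{x':v(x'/x-1)\ge\rho\}$.  Conjugates of $\Delta$ are
equal or disjoint.  Therefore the fixed field $L'$ of the
stabilizer of $\Delta$ lies in $L$, and $[L:L']<s$.

It remains to count the possible discs.  Let
$r_l=\lceil\mu-m_lv(x)\rceil$, so that $v(a_l)\ge r_l$ and
$|r_l|\le n$.  Expand $a_l$ in powers of $\pi_K$ with
Teichm\"uller digits, and keep only the digits in positions
$r_l,\dots,r_l+s\rho-1$.  This gives a polynomial $\tilde{F}$
such that $(F-\tilde{F})(x(1+Z))$ has coefficients of
valuation at least $\mu+s\rho$.  By (\ref{gap}), $\tilde{F}$
is nonzero and has as many roots in $\Delta$ as $F$ has.  So it
has at least one, and any such root determines $\Delta$.  The
number of possibilities for $\Delta$ is thus at most
\[n\left((n+1)(2n+1)q^{s\rho}\right)^s.\]
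Since $\rho=O(s^2\log n)$ the lemma follows. \qed \medskip

\noindent{\em Proof of Theorem~\ref{padic}: }
Put $\epsilon_j=p^{-1}+\dots+p^{-j}$ for $j\ge1$,
$\epsilon_0=0$, and $\epsilon_{-1}=-\infty$.  By Krasner's
formula \cite{krasner}, a $p$-adic field $K'$ has
\[p^j\sum_{i=0}^jp^i
\left(p^{\epsilon_iN}-p^{\epsilon_{i-1}N}\right),
\qquad N=p^j[K':\Q_p],\]
totally ramified extensions of degree $p^j$ in a given
algebraic closure.  This number lies between $p^{\epsilon_jN}$
and $p^{2j}p^{\epsilon_jN}$.  We apply this to $K$ with
$j=\nu$, and to a field $L'$ with $[L':K]=n/p^j$ and
$p^j<s\le n$.  In both cases $N=n[K:\Q_p]\ge n$.  Hence the
proportion of the fields $L$ which contain $L'$ is at most
\[p^{2j}p^{-(\epsilon_{\nu}-\epsilon_j)N}\le s^2p^{-n/(ps)}.\]
By Lemma~\ref{few} the proportion with $s(L/K)\le s$ is at most
\[s^2\exp\left(Cs^4\log n-\frac{n\log p}{ps}\right).\]
Choose $c$ with $Cc^5<(\log p)/p$ and take
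$s=\lfloor c\,(n/\log n)^{1/5}\rfloor$.  Then this bound tends
to 0 as $n\ra\infty$. \qed

\end{document}
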